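# A short proof of the degree formula for plane curves with small linear orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aluffi and Faber computed the degree of the $\mathrm{PGL}(3)$-orbit closure of a union of curves $x^n=\alpha y^mz^{n-m}$ and coordinate lines, with arbitrary multiplicities. We give a short proof of their formula. We parametrize the orbit by a $\mathbb P^1$-bundle over the space of triples of lines. On this bundle the singularities of the curve cause no indeterminacy, and each nonlinear component contributes one base scheme, a copy of the first-order neighborhood of the diagonal in $\mathbb P^2\times\mathbb P^2$.

## §0. Introduction

This note concerns plane curves with infinitely many projective automorphisms. Curves of degree $d$ form a projective space $\mathbb P^N$, $N=d(d+3)/2$, on which $\mathrm{PGL}(3)$ acts. The orbit $\mathcal O_C$ of a curve $C$ is its *linear orbit*, and it is called *small* if its dimension is less than 8.

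After treating smooth curves in [A-F1], Aluffi and Faber found in [A-F2] the degree of $\overline{\mathcal O}_C$ for curves with a small orbit and a nonlinear component. The classification of small orbits and the case of unions of lines are in [A-F3]. These results feed into their solution for arbitrary curves [A-F4]. Later work on orbit classes includes [L-P-T], on degenerations of 8-dimensional orbits of plane curves, and [Deopurkar], on representations of $\mathrm{GL}(2)$. We know of no proof of the main theorem of [A-F2] other than the original one.

That proof starts from the $\mathbb P^8$ of $3\times3$ matrices. It resolves the orbit map by a tower of blow-ups, governed at each of two cusps by the Euclidean algorithm. It then shows by induction that the intermediate steps cancel from the intersection numbers, and identifies the resulting long polynomial with a closed expression.

We start from a different space, on which none of these steps is needed. To specify a translate of $C$, it is enough to give three lines and the ratio of two monomials in their equations. These data form a $\mathbb P^1$-bundle $X$ over $(\mathbb P^2)^3$. The degree formula is a self-intersection number on $X$, minus the contribution of one base scheme for each nonlinear component. That scheme does not depend on the exponents $m,n$.

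We state the formula in §1. In §2 we construct $X$ and determine the base schemes, and in §3 we compute the two terms. The proof is concluded in §4, where we also treat quadritangent conics. It uses three general facts from [Fulton], stated in §3, and no result from the papers on orbits cited above.

## §1. Statement of the result

The ground field $\Bbbk$ is algebraically closed of characteristic 0. Fix coprime integers $n>m\ge1$, and put $\overline m=n-m$. Let $C$ be the curve
$$x^r\,y^q\,z^{\overline q}\,\prod_i\bigl(x^n-\alpha_i\,y^mz^{\overline m}\bigr)^{s_i}=0,$$
where the $\alpha_i$ are distinct and nonzero, and $r,q,\overline q,s_i$ are nonnegative integers. Write $S=\sum s_i$, so that $C$ has degree $d=Sn+r+q+\overline q$.

Set
$$u=S+\frac rn,\qquad v=\frac qm,\qquad w=\frac{\overline q}{\overline m}.$$
Let $Q_1$ be the polynomial in $S,r,q,\overline q$ obtained by expanding
$$n^2m^2\overline m^2\Bigl((u+v+w)^7+2(u+v)^7+2(u+w)^7+u^7-42\,u^5(v^2-vw+w^2)\Bigr)\tag{1}$$
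and deleting all monomials divisible by $r^3$, $q^3$ or $\overline q^3$. Numerical values are substituted only after this deletion. Let
$$Q_2=84\,d^2\sum s_i^5-252\,d\sum s_i^6+192\sum s_i^7,\qquad Q=Q_1-Q_2 .$$

**Theorem 1.1** ([A-F2], Theorem 1.1). *If $\dim\mathcal O_C=7$, then*
$$\deg\overline{\mathcal O}_C=\frac QA,$$
*where $A$ is the number of components of the stabilizer of $C$ in $\mathrm{PGL}(3)$. If $\dim\mathcal O_C<7$, then $Q=0$.*

For example, a cuspidal cubic gives $Q=216-192=24$, and a smooth conic gives $Q=24-24=0$.

Aluffi and Faber note that they lack a conceptual explanation for the form of the two terms. The proof below supplies one. The term $Q_1$ is the seventh power of a divisor class on $X$, which involves the $s_i$ only through $S$. The truncation reflects the fact that three general lines in $\mathbb P^2$ do not meet. The term $Q_2$ comes from base schemes that are all isomorphic, and on which that divisor class has degree $d$.

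Several ingredients are borrowed. For a single reduced component, $\overline{\mathcal O}_C$ is the join of the varieties of forms $\ell_0^n$ and $\ell_1^m\ell_2^{\overline m}$. Computing the degree of a join from a $\mathbb P^1$-bundle and a Segre class is a classical method; see [Ådlandsvik]. The space $(\mathbb P^2)^3$ is used for the orbit of a triangle in [A-F2, §4.2]. Blowing up a whole base scheme at once, inside $\mathbb P^8$, is the approach of [A-F4]. Computing a Segre class by changing the ambient variety is also a known device; see [Aluffi, §4]. What we add is the use of one such bundle for all the curves $C$, and the description of its base schemes in Lemma 2.2.

## §2. A ruled variety and its blow-up

Projective bundles parametrize one-dimensional subspaces. We omit pull-backs from the notation, and write $\mathcal O(D)$ for a line bundle with first Chern class $D$.

### §2.1. The ruled variety

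Let $V_e$ be the space of forms of degree $e$ in $x,y,z$. Let $P=\mathbb P(V_1)$ be the dual plane, with hyperplane class $h$, and let $h_0,h_1,h_2$ be the three hyperplane classes on $P^3=P\times P\times P$. The forms $\ell_0^n$ and $\ell_1^m\ell_2^{\overline m}$ span two line subbundles of the trivial bundle with fiber $V_n$ on $P^3$. We projectivize their external direct sum:
$$X=\mathbb P\bigl(\mathcal O(-nh_0)\oplus\mathcal O(-mh_1-\overline mh_2)\bigr)\longrightarrow P^3,\qquad \zeta=c_1(\mathcal O_X(1)).$$
This is a nonsingular projective variety of dimension 7. Its points are the tuples
$$([\ell_0],[\ell_1],[\ell_2],[f:g]),\qquad f\in\Bbbk\,\ell_0^n,\quad g\in\Bbbk\,\ell_1^m\ell_2^{\overline m},\quad (f,g)\ne(0,0),$$
where $(f,g)$ is taken up to a common scalar.

We regard $\ell_j$ as a nowhere vanishing section of $V_1\otimes\mathcal O(h_j)$, and $f,g$ as sections of $V_n\otimes\mathcal O(\zeta)$. Then
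$$\ell_0^r\,\ell_1^q\,\ell_2^{\overline q}\,\prod_i(f-\alpha_ig)^{s_i}\tag{2}$$
is a section of $V_d\otimes\mathcal O(W)$, where
$$W=S\zeta+rh_0+qh_1+\overline qh_2 .$$
It defines a rational map $\psi:X\dashrightarrow\mathbb P^N$.

Let $B_i\subset X$ be the zero scheme of $f-\alpha_ig$. The $B_i$ are pairwise disjoint, because $f$ and $g$ never vanish together. Let $\widetilde X$ be the blow-up of $X$ along their union, and let $E_i$ be the exceptional Cartier divisor over $B_i$.

**Proposition 2.1.** *The number $\int_{\widetilde X}\bigl(W-\sum s_iE_i\bigr)^7$ equals $A\deg\overline{\mathcal O}_C$ if $\dim\mathcal O_C=7$, and equals $0$ otherwise.*

*Proof.* On $\widetilde X$, the coefficients of $f-\alpha_ig$ generate the ideal of $E_i$. Dividing by the equation of $E_i$ therefore gives a nowhere vanishing section of $V_n\otimes\mathcal O(\zeta-E_i)$. A product of nonzero forms is nonzero, so (2) becomes a nowhere vanishing section of $V_d\otimes\mathcal O(W-\sum s_iE_i)$. Thus $\psi$ lifts to a morphism $\widetilde\psi:\widetilde X\to\mathbb P^N$, which pulls the hyperplane class back to $W-\sum s_iE_i$.

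The group $G=\mathrm{PGL}(3)$ acts on $X$ by substitution in forms. The map $\psi$ is equivariant, and it sends
$$o=([x],[y],[z],[x^n:y^mz^{\overline m}])$$
to $C$. The stabilizer $T$ of $o$ consists of the substitutions $(x,y,z)\mapsto(x,\beta y,\gamma z)$ with $\beta^m\gamma^{\overline m}=1$. Since $m$ and $\overline m$ are coprime, $T\cong\mathbb G_m$. The orbit of $o$ thus has dimension 7, and is open and dense in $X$. On this orbit $\psi$ is the natural map
$$T\backslash G\longrightarrow G_C\backslash G=\mathcal O_C,$$
where $G_C\supset T$ is the stabilizer of $C$. Hence the image of $\widetilde\psi$ is $\overline{\mathcal O}_C$.

If $\dim\mathcal O_C=7$, then $T$ is the identity component of $G_C$, so $\widetilde\psi$ has degree $A$ onto its image. Otherwise $\widetilde\psi_*[\widetilde X]=0$. The projection formula gives the statement in both cases. ∎

### §2.2. The base schemes

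Let $\Delta\subset P\times P$ be the diagonal, and let $\Delta'$ be the subscheme defined by the square of its ideal. Let $\rho:X\to P\times P$ be the projection to $([\ell_1],[\ell_2])$.

**Lemma 2.2.** *The support of $B_i$ is the copy of $P$ formed by the points $([\ell],[\ell],[\ell],[\alpha_i\ell^n:\ell^n])$, and $\rho$ maps $B_i$ isomorphically onto $\Delta'$.*

*Proof.* At a point of $B_i$ we have $f=\alpha_ig$, and both sides are nonzero. So $\ell_0^n$ is proportional to $\ell_1^m\ell_2^{\overline m}$, and the three lines coincide by unique factorization. This gives the support.

The second assertion is local on $P\times P$. Choose affine coordinates $\xi,\eta$ on the plane, and let $U\subset P$ be the open set of lines missing the origin. As the origin varies, the sets $U\times U$ cover $\Delta$. By the first assertion, the part of $B_i$ over $U\times U$ lies in the chart of $X$ given by
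$$\ell_0=1+a,\quad \ell_1=1+b,\quad \ell_2=1+c,\quad [f:g]=[\,t\,\ell_0^n:\ell_1^m\ell_2^{\overline m}\,].$$
Here $a,b,c$ are linear forms in $\xi,\eta$. Their six coefficients, together with $t$, are the coordinates of the chart.

A point of this chart with values in a $\Bbbk$-algebra $R$ lies on $B_i$ exactly when
$$t(1+a)^n=\alpha_i(1+b)^m(1+c)^{\overline m}\qquad\text{in }R[\xi,\eta].$$
The terms of degree 0 and 1 give
$$t=\alpha_i,\qquad na=mb+\overline mc.\tag{3}$$
Assume (3), and put $\delta=(b-c)/n$. Then $b=a+\overline m\delta$ and $c=a-m\delta$, and the binomial theorem gives
$$(1+b)^m(1+c)^{\overline m}-(1+a)^n=\delta^2\Bigl(-\tfrac12\,n\,m\,\overline m+\text{terms of positive degree in }\xi,\eta\Bigr).$$
The factor in parentheses is a unit in $R[[\xi,\eta]]$. So the remaining condition is $\delta^2=0$. Writing $b-c=e_1\xi+e_2\eta$, this says
$$e_1^2=e_1e_2=e_2^2=0.\tag{4}$$
Equations (4) define $\Delta'$ in $U\times U$, and equations (3) express $t$ and $a$ in terms of $b$ and $c$. This proves the lemma. ∎

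## §3. Intersection numbers

We use the following standard facts.

**(I)** Let $p:\mathbb P(\mathcal E)\to Y$ be a projective bundle, and let $\zeta=c_1(\mathcal O(1))$. Then $p_*\sum_{k\ge0}\zeta^k=c(\mathcal E)^{-1}$, and the relative tangent bundle has total Chern class $c(\mathcal E\otimes\mathcal O(1))$. ([Fulton], §§3.1, 3.2 and B.5.8.)

**(II)** Let $B$ be a proper closed subscheme of a variety $M$, and let $\pi$ be the blow-up of $M$ along $B$, with exceptional divisor $E$. The Segre class of $B$ is
$$s(B,M)=\sum_{k\ge1}(-1)^{k-1}\pi_*(E^k)\in A_*B.$$
If $B$ is regularly embedded, this equals $c(N_BM)^{-1}\cap[B]$. ([Fulton], §4.2 and Corollary 4.2.2.)

**(III)** If $M$ is nonsingular, the class $c(TM)\cap s(B,M)$ depends only on the scheme $B$, and not on $M$ or the embedding. ([Fulton], Example 4.2.6(a).)

Write $s(B_i,X)_j$ for the part of dimension $j$. Since the $E_i$ are disjoint, (II) gives
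$$\int_{\widetilde X}\Bigl(W-\sum s_iE_i\Bigr)^7=\int_XW^7-\sum_i\sum_{k=1}^7\binom7k s_i^k\int W^{7-k}\cap s(B_i,X)_{7-k}.\tag{5}$$
We evaluate the two terms on the right in turn.

### §3.1. The main term

**Proposition 3.1.** $\int_XW^7=Q_1$.

*Proof.* By (I), the push-forward of $\sum\zeta^k$ to $P^3$ is
$$\frac1{(1-nh_0)(1-mh_1-\overline mh_2)}.$$
Hence, for $0\le e,j,k\le2$,
$$\int_X\zeta^{7-e-j-k}\,h_0^e\,h_1^j\,h_2^k=\binom{4-j-k}{2-j}\,n^{2-e}\,m^{2-j}\,\overline m^{\,2-k}.$$
The integral vanishes if one of $e,j,k$ exceeds 2. In particular, $\int W^7$ is a polynomial in $S,r,q,\overline q$ with no monomial divisible by $r^3$, $q^3$ or $\overline q^3$. It is therefore enough to compare it with (1) modulo $(r^3,q^3,\overline q^3)$.

Expand $W^7$ and sum over $e$. Modulo this ideal, we get
$$\int_XW^7\equiv n^2m^2\overline m^2\sum_{0\le j,k\le2}\binom{4-j-k}{2-j}M_{jk},\qquad M_{jk}=\frac{7!\;u^{7-j-k}\,v^j\,w^k}{j!\,k!\,(7-j-k)!}.$$
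Now express the large parenthesis in (1) in terms of the $M_{jk}$, $0\le j,k\le 2$. Its last term is $-2M_{20}+M_{11}-2M_{02}$. The four seventh powers and this last term contribute, respectively, the two matrices of coefficients on the left of
$$\begin{pmatrix}6&3&3\\3&1&1\\3&1&1\end{pmatrix}+\begin{pmatrix}0&0&-2\\0&1&0\\-2&0&0\end{pmatrix}=\begin{pmatrix}6&3&1\\3&2&1\\1&1&1\end{pmatrix}.$$
The matrix on the right has entries $\binom{4-j-k}{2-j}$, as required. ∎

### §3.2. The correction term

Identify the support of $B_i$ with $P$, as in Lemma 2.2.

**Proposition 3.2.** *The class $W$ restricts to $dh$ on $P$, and*
$$s(B_i,X)=(4-36h+192h^2)\cap[P].$$

*Proof.* Each $h_j$ restricts to $h$. Since $f$ does not vanish along $P$, the tautological line bundle projects isomorphically to $\mathcal O(-nh_0)$ there. So $\zeta$ restricts to $nh$, and $W$ restricts to $dh$. By (I),
$$c(TX)=(1+\zeta-nh_0)(1+\zeta-mh_1-\overline mh_2)\prod_{j=0}^2(1+h_j)^3,$$
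which restricts to $(1+h)^9$. Likewise $c(T(P\times P))$ restricts to $(1+h)^6$ on $\Delta$. Lemma 2.2 and (III) now give
$$s(B_i,X)=(1+h)^{-3}\cap s(\Delta',P\times P).\tag{6}$$

The normal bundle of $\Delta$ is $TP$, so
$$s(\Delta,P\times P)=(1+h)^{-3}=1-3h+6h^2.$$
These three terms have codimension 2, 3 and 4 in $P\times P$. Squaring an ideal leaves the blow-up unchanged and doubles the exceptional divisor. By (II), it multiplies the term of codimension $k$ by $2^k$. Hence $s(\Delta',P\times P)=4-24h+96h^2$, and
$$s(B_i,X)=(1-3h+6h^2)(4-24h+96h^2)=4-36h+192h^2.\qquad∎$$

*Remark.* One can also see (6) without (III). Blow up $\Delta$, with exceptional divisor $D$, and pull back $\rho$. By Lemma 2.2, $B_i$ becomes a section of a smooth morphism over the Cartier divisor $2D$. It is then regularly embedded, and its normal bundle is an extension of $\mathcal O(2D)$ by the relative tangent bundle of $\rho$, whose Chern class is $(1+h)^3$. Pushing its Segre class forward gives (6), by birational invariance ([Fulton], Proposition 4.2(a)).

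## §4. Conclusion of the proof, and complements

*Proof of Theorem 1.1.* By Proposition 3.2, only $k=5,6,7$ contribute to the sum in (5). The contribution of $B_i$ is
$$\binom75\cdot4\,d^2s_i^5-\binom76\cdot36\,d\,s_i^6+192\,s_i^7=84\,d^2s_i^5-252\,d\,s_i^6+192\,s_i^7 .$$
These contributions add up to $Q_2$. By Proposition 3.1, the right side of (5) is $Q_1-Q_2=Q$. Proposition 2.1 now gives both assertions of the theorem. ∎

The two complements below are not needed for this proof.

### §4.1. A nonsingular model

The variety $\widetilde X$ is singular in general, but it is easy to replace it by a nonsingular one. By (3) and (4), the ideal of $B_i$ has the form $(t_1,t_2,t_3)+(e_1,e_2)^2$ in suitable local coordinates. Blow up the support of $B_i$. The ideal becomes principal in the charts of the $t_j$. In the chart of $e_1$ it becomes
$$e_1\cdot(t_1/e_1,\;t_2/e_1,\;t_3/e_1,\;e_1),$$
and similarly in the chart of $e_2$. The second factor defines a nonsingular threefold, and blowing this up makes the ideal principal.

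So two blow-ups along nonsingular centers produce a nonsingular variety dominating $\overline{\mathcal O}_C$, for all $m$ and $n$. They play the role of the two "global" blow-ups of [A-F2]. This model has dimension 7; it is not the resolution over $\mathbb P^8$ constructed there.

### §4.2. Quadritangent conics

By the classification in [A-F3], just one further family has small orbits and nonlinear components. It consists of the curves
$$y^q\prod_i(x^2+yz-\alpha_iy^2)^{s_i}=0,\qquad\alpha_i\text{ distinct}.$$
In [A-F2, §4.1] it is stated, with an outline of the argument, that the same formula applies to them. Our method gives a brief proof.

**Proposition 4.1.** *The conclusion of Theorem 1.1 holds for these curves, with $Q$ evaluated at $n=2$, $m=1$, $r=\overline q=0$.*

*Proof.* Let $\Phi$ be the variety of flags $(p,[\ell])$ in the plane. Let $\kappa$ and $h$ be the hyperplane classes pulled back from $\mathbb P^2$ and from $P$. Let $\mathcal F\subset V_2\otimes\mathcal O_\Phi$ be the rank 4 bundle of quadratic forms whose restriction to the line $\ell=0$ vanishes at least doubly at $p$. It contains the line bundle $\mathcal O(-2h)$ spanned by $\ell^2$. The quotient $V_2/\mathcal F$ records the value at $p$ and the derivative along the line, so it has Chern roots $2\kappa$ and $h$.

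Put $X'=\mathbb P(\mathcal F\oplus\mathcal O(-2h))$, a variety of dimension 7 with fiber coordinates $[f:g]$. Replace (2) by $\ell^q\prod(f-\alpha_ig)^{s_i}$, and set $W=S\zeta+qh$. The stabilizer of the point $((0:0:1),[y],[x^2+yz:y^2])$ consists of the substitutions
$$(x,y,z)\mapsto(\epsilon x+ty,\;y,\;z-2\epsilon tx-t^2y),\qquad\epsilon=\pm1,\ t\in\Bbbk.$$
This group has dimension 1 and two components. Hence Proposition 2.1 and formula (5) hold for $X'$ by the same arguments, with $A/2$ in place of $A$. It remains to show that the two terms in (5) are now $Q_1/2$ and $Q_2/2$.

The projection $\Phi\to P$ is a $\mathbb P^1$-bundle, and $\kappa$ has degree 1 on its fibers. By (I), $\sum\zeta^k$ pushes forward to $(1+2\kappa)(1+h)/(1-2h)$ on $\Phi$, and then to $2+6h+12h^2$ on $P$. So
$$\int_{X'}W^7=12S^7+42S^6q+42S^5q^2=Q_1/2 .$$

The zero scheme $B_i$ of $f-\alpha_ig$ is the section $[\alpha_i\ell^2:\ell^2]$ of $X'\to\Phi$. On it we have $\zeta=2h$ and $W=dh$, and its normal bundle is $\mathcal F\otimes\mathcal O(2h)$. Therefore
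$$s(B_i,X')=\frac{(1+2\kappa+2h)(1+3h)}{(1+2h)^6}.$$
This pushes forward to $2(1+3h)/(1+2h)^6=2-18h+96h^2$ on $P$, which is half of the class in Proposition 3.2. The correction term is thus $Q_2/2$. ∎
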